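\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\renewcommand{\P}{\mathbb P}
\newcommand{\Sph}{\mathbb S}
\newcommand{\Hh}{\mathcal H}
\newcommand{\Ee}{\mathcal E}
\newcommand{\Aa}{\mathcal A}
\newcommand{\Dd}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\per}{per}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Linear images of random polynomials]{Random polynomials with independent roots behave like Gaussian ones under every linear operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P_n$ be a polynomial with $n$ independent identically distributed complex roots or, more generally, a product of $n$ i.i.d.\ affine functions on $\C^d$. Assume that the mean logarithmic potential of a factor is continuous. We prove that $|\ell(P_n)|=e^{o(n)}\|\ell\|$ with high probability for every linear functional $\ell$, where $\|\cdot\|$ is an explicit Hilbert norm. Under a H\"older-type condition, $o(n)$ improves to $O(\sqrt n)$, which is optimal. It follows that under an arbitrary linear or multilinear operator the zeros of $P_n$ behave like those of a Gaussian polynomial. As applications we find, in every dimension, the limiting zero distribution of mixed partial derivatives of order proportional to $n$, and the exponential growth rate of the permanent of a random complex matrix of bounded rank.
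\end{abstract}
\maketitle

\section{Statement of the results}\label{sec:results}

A random polynomial can be built from independent coefficients or from independent roots. Linear operators are easy to handle in the first model. In the second model they are not, and most of the work has gone into one operator, differentiation. Suppose that the roots $X_1,\ldots,X_n$ are independent and identically distributed (i.i.d.)\ with law $\mu$. Pemantle and Rivin~\cite{PR} conjectured, and Kabluchko~\cite{K} proved, that the zeros of the derivative are again asymptotically distributed according to $\mu$. Derivatives of order proportional to $n$ do change the distribution; see~\cite{OS}. Hoskins and Kabluchko~\cite[Conjecture~2.1]{HK} conjectured that, for rotationally invariant $\mu$, it changes in the same way as for a polynomial with independent coefficients and the same initial zero distribution. We show that this comparison between the two models holds for all linear operators, needs no symmetry, and remains true in several variables.

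Fix $d\geq1$. Let $\Sph$ be the unit sphere of $\C^{d+1}$, let $\sigma$ be the uniform probability measure on $\Sph$, and write $x\cdot y=x_0y_0+\ldots+x_dy_d$. Let $\Hh_n$ be the space of homogeneous polynomials of degree $n$ on $\C^{d+1}$. By setting $x=(1,z)$ we identify it with the space of polynomials of degree at most $n$ on $\C^d$. For i.i.d.\ random vectors $a_1,a_2,\ldots\in\Sph$ put
$$
P_n(x)=(a_1\cdot x)\ldots(a_n\cdot x),\qquad u(x)=\E\log|a_1\cdot x|,\qquad U(z)=u(1,z).
$$
We use two regularity conditions, of which the second implies the first.
\begin{itemize}
\item[(C)] The potential $u$ is finite and continuous on $\Sph$.
\item[(H)] There is $\gamma\in(0,1]$ such that $\sup_{x\in\Sph}\E|a_1\cdot x|^{-\gamma}<\infty$.
\end{itemize}
If $d=1$ and $a_i=(-X_i,1)/\sqrt{1+|X_i|^2}$, then $P_n$ is a multiple of $\prod_{i\le n}(z-X_i)$. For compactly supported $\mu$, condition (C) says that the logarithmic potential of $\mu$ is continuous, and (H) says that disks of radius $r$ have mass $O(r^{\gamma'})$ for some $\gamma'>0$. Thus (H) covers bounded densities on domains and on smooth curves, as well as many fractal measures.

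Equip $\Hh_n$ with the Hilbert norm
$$
\|h\|^2=\int_\Sph|h|^2e^{-2nu}\,d\sigma,
$$
and denote the dual norm of a linear functional $\ell:\Hh_n\to\C$ by $\|\ell\|$.

\begin{theorem}\label{theo:main}
Assume \textup{(C)}. Then, with the supremum taken over all non-zero linear functionals on $\Hh_n$,
\begin{equation}\label{eq:En}
\Ee_n:=\sup_{\ell}\ \E\left|\log\frac{|\ell(P_n)|}{\|\ell\|}\right|=o(n).
\end{equation}
If \textup{(H)} holds, then there are $C,c>0$, depending only on the law of $a_1$, such that for all $n$, all $\ell\neq0$ and all $s>0$,
\begin{equation}\label{eq:tail}
\P\left[\left|\log\frac{|\ell(P_n)|}{\|\ell\|}\right|>s\sqrt n\right]\leq Ce^{-cs}.
\end{equation}
\end{theorem}

Every symmetric multilinear function of $a_1,\ldots,a_n$ has the form $\ell(P_n)$. General small ball inequalities, such as~\cite{CW}, determine the typical size of a polynomial of degree $n$ only up to a factor $e^{O(n)}$, which is too rough for locating zeros. The scale $\sqrt n$ in~\eqref{eq:tail} is optimal. Indeed, take $\ell(h)=h(x)$, where $x\in\Sph$ satisfies $a\cdot x=0$ for some $a$ in the support of $a_1$. Then $\log|\ell(P_n)|$ is a sum of non-degenerate i.i.d.\ variables, and the central limit theorem applies.

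Let $e_1,e_2,\ldots$ be an orthonormal basis of $\Hh_n$, let $\xi_j$ be independent standard complex Gaussian variables, and put $G_n=\sum_j\xi_je_j$. This is a Gaussian ensemble of the kind studied in~\cite{SZ}. If $d=1$ and $\mu$ is rotationally invariant, then the monomials are orthogonal and $G_n$ has independent coefficients, as in~\cite{KZ,HK}. For an analytic function $F\not\equiv0$ on a domain $\Dd\subset\C^p$ let
$$
Z_F=\frac1{2\pi}\Delta\log|F|.
$$
For $p=1$ this measure counts the zeros of $F$. For $p>1$ it is the area measure of the zero set, with multiplicities.

\begin{theorem}\label{theo:zeros}
Assume \textup{(C)}. Let $T$ be any non-zero $k$-linear map from $\Hh_n^k$ to the analytic functions on $\Dd$. Let $F$ and $\tilde F$ be obtained by applying $T$ to independent copies of $P_n$ and of $G_n$, respectively. Then, for every smooth compactly supported $\varphi:\Dd\to\R$,
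\begin{equation}\label{eq:compare}
\E\left|\int\varphi\,dZ_F-\int\varphi\,dZ_{\tilde F}\right|\leq k(\Ee_n+1)\|\Delta\varphi\|_{L^1}.
\end{equation}
If $k=1$, then the deterministic measure $\nu_T=\frac1{4\pi}\Delta\log\sum_j|Te_j|^2$ satisfies
\begin{equation}\label{eq:determ}
\E\left|\int\varphi\,dZ_{TP_n}-\int\varphi\,d\nu_T\right|\leq\Ee_n\|\Delta\varphi\|_{L^1}.
\end{equation}
Under \textup{(H)} we have $\Ee_n=O(\sqrt n)$, and $\frac1n(\int\varphi\,dZ_{T_nP_n}-\int\varphi\,d\nu_{T_n})\to0$ a.s.\ for every sequence of non-zero linear maps $T_n$.
\end{theorem}

Nothing is assumed about the structure or the size of $T$. The theorem applies to arbitrary differential operators, including the heat flow, to the fractional operators of~\cite{HHJK}, to coefficient multipliers, and to truncations in any basis. It also applies to finite free convolutions, and to the Wronskian of any number $k\leq n/2$ of independent copies of $P_n$. In each case the error is $o(kn)$, so it is negligible whenever the number of zeros is of order $kn$.

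Earlier results concern particular operators in one variable. Kabluchko's theorem was extended in~\cite{BLR,AMP,MV,ANP}, and Zhu~\cite{Zhu} proved it for all derivatives of order $o(n)$. O'Rourke~\cite{OR} treated derivatives of proportional order for rotationally invariant $\mu$, and Jalowy~\cite{J} studied repeated differentiation and the heat flow. The theorems of~\cite{K,Zhu} allow every $\mu$, so ours do not contain them. For arbitrary operators some regularity is unavoidable. To see this, let $\mu=\frac12(\delta_0+\delta_1)$ and $T_nh=h_{\lfloor n/2\rfloor}z^n-h_n$, where $h_j$ is the coefficient of $z^j$. Then $T_nP_n$ has either no zeros or $n$ zeros in the closed unit disk, each with probability tending to $1/2$.

Theorem~\ref{theo:main} reduces a limit theorem to the computation of a deterministic norm. We carry this out in two cases, whose main interest lies in $d\geq2$, where we know of no earlier results. Cycles are smooth singular cycles with integer coefficients, and $\max_\Gamma$ is the maximum over the support of $\Gamma$. For $t_1,\ldots,t_d>0$ with $t_1+\ldots+t_d<1$ define
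$$
V_t(z)=\inf_\Gamma\max_{w\in\Gamma}\Big(U(z+w)-\sum_{j=1}^dt_j\log|w_j|\Big),\qquad z\in\C^d,
$$
where $\Gamma$ runs over the $d$-cycles in $(\C\setminus\{0\})^d$ which are not homologous to zero.

\begin{theorem}\label{theo:deriv}
Assume \textup{(C)}, and let $\alpha=\alpha(n)$ be multi-indices with $\alpha/n\to t$. The function $V_t$ is continuous and plurisubharmonic. For every $z\in\C^d$ and every smooth compactly supported $\varphi$,
$$
\frac1n\log\left|\frac{\partial^\alpha P_n(z)}{\alpha!}\right|\to V_t(z),\qquad
\frac1n\int\varphi\,dZ_{\partial^\alpha P_n}\to\frac1{2\pi}\int V_t\,\Delta\varphi\,d\lambda
$$
in probability, where $\lambda$ is the Lebesgue measure. Under \textup{(H)} the convergence is almost sure.
\end{theorem}

\begin{theorem}\label{theo:per}
Let $b_1,b_2,\ldots\in\Sph$ be a second i.i.d.\ sequence, independent of the first, with potential $v$. If both sequences satisfy \textup{(C)}, then in probability
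$$
\frac1n\log\left|\frac{\per(a_i\cdot b_j)_{i,j\leq n}}{n!}\right|\to\inf_\Gamma\max_{(x,y)\in\Gamma}\big(u(x)+v(y)-\log|x\cdot y|\big),
$$
where $\Gamma$ runs over the $(2d+2)$-cycles in $\{(x,y)\in\C^{2d+2}:x\cdot y\neq0\}$ which are not homologous to zero.
\end{theorem}

Minimizing the height of a cycle is the usual first step of the saddle point method; see~\cite{PW}, and~\cite{BHS} for derivatives of powers of a fixed polynomial in one variable. This step gives an upper bound. The content of the last two theorems is that no further exponential cancellation takes place, although the height function need not be smooth.

The passage from $\log|F|$ to the zeros of $F$ is the one used in~\cite{K}. The new point is the lower bound in Theorem~\ref{theo:main}. If a functional were small on all multiples of a non-negligible family of typical products, it would be small on the ideal which they generate. Skoda's division theorem~\cite{S}, a standard tool for generating ideals with bounds, shows that this ideal contains every polynomial of high enough degree, with good control of the norms.

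\section{Proofs of Theorems~\ref{theo:main} and~\ref{theo:zeros}}

\subsection{Method of proof}
We assume (C) throughout. The letters $C,c$ denote positive constants which may change from line to line. In this section they depend only on $d$ and the law of $a_1$. Note that $u\leq0$ on $\Sph$ and $u(\zeta x)=u(x)+\log|\zeta|$ for $\zeta\in\C$. Put
$$
S_m(x)=\log|P_m(x)|-mu(x),\qquad W_m=\sup_{x\in\Sph}S_m(x),
$$
$$
\pi_m(\Lambda)=\P[W_m>\Lambda]+\sup_{x\in\Sph}\P[S_m(x)<-\Lambda].
$$
For a functional $\ell$ on $\Hh_N$ and $g\in\Hh_m$, let $\ell_g$ be the functional $h\mapsto\ell(gh)$ on $\Hh_{N-m}$. We shall insert the factors of $P_n$ into $\ell$ block by block and keep track of the norm. Three lemmas are needed, and the third is the essential one.

\begin{lemma}\label{lem:fluct}
The variables $\log|a_1\cdot x|$, $x\in\Sph$, are uniformly integrable, and $\pi_m(\delta m)\to0$ as $m\to\infty$ for every $\delta>0$. Under \textup{(H)}, $\pi_m(s\sqrt m)\leq Ce^{-cs}$ for all $m\geq1$ and $s>0$.
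\end{lemma}

\begin{lemma}\label{lem:crude}
For every functional $\ell\neq0$ on $\Hh_N$ there are random vectors $y_i\in\Sph$, with $y_i$ a function of $a_1,\ldots,a_{i-1}$, such that
$$
|\ell(P_N)|\geq(d+1)^{-N}\|\ell\|\prod_{i=1}^N|a_i\cdot y_i|.
$$
In particular, $\ell(P_N)\neq0$ a.s.
\end{lemma}

\begin{lemma}\label{lem:step}
Let $B=2d+3$. There is a constant $C_0$ such that for all $m\geq1$, $N\geq Bm$, $\Lambda\geq0$ and every functional $\ell\neq0$ on $\Hh_N$,
$$
\P\left[\|\ell_{P_m}\|<e^{-C_0(\Lambda+1)}\|\ell\|\right]\leq2\pi_m(\Lambda).
$$
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{theo:main}, given the lemmas]
Let $L=\log\|\ell\|-\log|\ell(P_n)|$. Since $\|P_n\|\leq e^{W_n}$, we have
\begin{equation}\label{eq:upper}
-L\leq W_n\leq Cn.
\end{equation}
The lower tail of $L$ is therefore controlled by Lemma~\ref{lem:fluct}, and we turn to the upper tail.

Put $N_0=n$. As long as $N_{j-1}\geq B$, let $m_j=\lfloor N_{j-1}/B\rfloor$ and $N_j=N_{j-1}-m_j$. Then $N_j\leq\rho^jn$, where $\rho=1-1/(2B)$. Let $\ell_j=\ell_{P_{n-N_j}}$. This is a functional on $\Hh_{N_j}$, and it is a.s.\ non-zero by Lemma~\ref{lem:crude}. After $J$ steps we have
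$$
L=L_1+\ldots+L_J+L^*,\qquad L_j=\log\frac{\|\ell_{j-1}\|}{\|\ell_j\|},\qquad L^*=\log\frac{\|\ell_J\|}{|\ell(P_n)|}.
$$
Apply Lemmas~\ref{lem:step} and~\ref{lem:crude} conditionally on the factors already inserted. This gives
\begin{gather}
\P[L_j>C_0(\Lambda+1)]\leq2\pi_{m_j}(\Lambda),\label{eq:Lj}\\
L^*\leq N_J\log(d+1)-\sum_{i=n-N_J+1}^n\log|a_i\cdot y_i|,\label{eq:Lstar}
\end{gather}
where each $y_i\in\Sph$ is independent of $a_i$.

To prove~\eqref{eq:En}, fix $J$ and $\delta>0$. As $n\to\infty$, all of $m_1,\ldots,m_J$ tend to infinity. By~\eqref{eq:Lj} with $\Lambda=\delta m_j$, the probability that $L_1+\ldots+L_J>(C_0+1)\delta n$ tends to $0$, uniformly in $\ell$. By~\eqref{eq:Lstar}, $\E\max(L^*,0)\leq C\rho^Jn$. Hence
$$
\limsup_{n\to\infty}\ \sup_\ell\P[L>(C_0+2)\delta n]\leq C\rho^J/\delta.
$$
Letting $J\to\infty$ and recalling~\eqref{eq:upper}, we see that $L/n\to0$ in probability, uniformly in $\ell$. Moreover, \eqref{eq:upper} and~\eqref{eq:Lstar} with $J=0$ bound $|L|/n$ by a constant plus an average of variables $|\log|a_i\cdot y_i||$. These form a uniformly integrable family by Lemma~\ref{lem:fluct}. So the variables $L/n$ are uniformly integrable, and~\eqref{eq:En} follows.

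Under (H), continue until $N_J<B$ and use~\eqref{eq:Lj} with $\Lambda=(s+j)\sqrt{m_j}$. Outside an event of probability at most $\sum_jCe^{-c(s+j)}\leq Ce^{-cs}$, we get
$$
L_1+\ldots+L_J\leq C_0\sum_{j=1}^J(s+j+1)\sqrt{\rho^{j-1}n}\leq C(1+s)\sqrt n.
$$
Successive conditioning in~\eqref{eq:Lstar} gives $\E e^{\gamma L^*}\leq C$. Together with~\eqref{eq:upper}, this proves~\eqref{eq:tail}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:zeros}]
For $\ell\neq0$ the variable $\ell(G_n)/\|\ell\|$ is standard complex Gaussian, and $\E|\log|\xi_1||\leq1$. Thus
\begin{equation}\label{eq:swap}
\E\big|\log|\ell(P_n)|-\log|\ell(G_n)|\big|\leq\Ee_n+1.
\end{equation}
The $k$-linear form $T(\cdot)(z)$ is non-zero for all $z$ outside a proper analytic subset of $\Dd$. Fix such a $z$. A non-zero functional a.s.\ vanishes neither at $P_n$ nor at $G_n$. By induction, filling $k-1$ slots with independent copies of $P_n$ or $G_n$ leaves an a.s.\ non-zero functional in the last slot. Replacing the copies of $P_n$ by copies of $G_n$ one at a time, and using~\eqref{eq:swap} conditionally, we obtain
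$$
\E\big|\log|F(z)|-\log|\tilde F(z)|\big|\leq k(\Ee_n+1).
$$
Integration against $|\Delta\varphi|$ yields~\eqref{eq:compare}. For $k=1$ the functional $h\mapsto Th(z)$ has squared norm $\sum_j|Te_j(z)|^2$, so~\eqref{eq:determ} follows from~\eqref{eq:En} in the same way. Under (H), the bound~\eqref{eq:tail} gives $\Ee_n=O(\sqrt n)$. By Minkowski's inequality it also shows that the difference in~\eqref{eq:determ} has fourth moment $O(n^2)$. The last claim now follows from the Borel--Cantelli lemma.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:fluct}}
For $0<r<1$ put $u_r(x)=\E\log(|a_1\cdot x|+r)$. These functions are continuous and decrease to $u$ as $r\downarrow0$. By Dini's theorem, $\omega_r:=\max_\Sph(u_r-u)\to0$. Uniform integrability follows from
$$
\E\big[\,|\log|a_1\cdot x||\,;\ |a_1\cdot x|\leq r^2\big]\leq2\omega_r.
$$
Fix $\delta>0$. For small $r$ we have $u_r(x')\leq u(x)+\delta/2$ whenever $x,x'\in\Sph$ and $|x-x'|\leq r$. For such points,
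$$
S_m(x)\leq\sum_{i=1}^m\big(\log(|a_i\cdot x'|+r)-u_r(x')\big)+\delta m/2.
$$
The law of large numbers at the points $x'$ of a finite $r$-net gives $\P[W_m>\delta m]\to0$. In the other direction,
$$
S_m(x)\geq\sum_{i=1}^m\big(\log(|a_i\cdot x|+r)-u_r(x)\big)-\sum_{i=1}^m\log\Big(1+\frac r{|a_i\cdot x|}\Big).
$$
The terms of the first sum are centered and bounded. By the inequalities of Chebyshev and Markov, $\limsup_m\sup_x\P[S_m(x)<-\delta m]\leq2\omega_r/\delta$. Let $r\to0$.

Now assume (H). The inequalities $\gamma\log(1+y)\leq(1+y)^\gamma-1\leq y^\gamma$, $y\geq0$, give $\omega_r\leq Cr^\gamma$. This also shows that (H) implies (C). We use the elementary bound
\begin{equation}\label{eq:mgf}
\E e^{\theta(Y-\E Y)}\leq\exp\big(\theta^2\,\E[Y^2e^{\gamma|Y|/2}]\big),\qquad|\theta|\leq\gamma/2,
\end{equation}
which follows from $e^y\leq1+y+y^2e^{|y|}$. With $Y=\log|a_1\cdot x|$ and $\theta=-\gamma/(2\sqrt m)$ it gives $\P[S_m(x)<-s\sqrt m]\leq Ce^{-cs}$.

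For $W_m$ we use chaining. Write $q=d+1$. For each $k\geq0$ fix a $2^{-k}$-net of $\Sph$ with at most $C2^{2qk}$ points. Given $x\in\Sph$, let $x^{(k)}$ be a nearest point of this net, and put
$$
\psi_k(a)=\log(|a\cdot x^{(k)}|+2^{-k}),\qquad D_0=\psi_0,\qquad D_k=\psi_k-\psi_{k-1}.
$$
Then $\log|a\cdot x|\leq\psi_k(a)\leq\log(|a\cdot x|+2^{1-k})$. Hence $|D_k(a)|\leq\log(1+2^{2-k}/|a\cdot x|)$ for all $k\geq0$, and
$$
\E\big[D_k(a_1)^2e^{\gamma|D_k(a_1)|/2}\big]\leq C\,\E\big[e^{\gamma|D_k(a_1)|}-1\big]\leq C2^{-\gamma k}.
$$
Let $K\geq0$ be the least integer with $2^{\gamma K}\geq m$. For $k\leq K$ put
$$
\theta_k=\frac{\gamma\,2^{\gamma k/2}}{4\sqrt m}\leq\frac\gamma2,\qquad\Sigma_k=\sum_{i=1}^m\big(D_k(a_i)-\E D_k(a_1)\big).
$$
By~\eqref{eq:mgf}, $\E e^{\theta_k\Sigma_k}\leq C$. As $x$ varies, at most $C2^{4qk}$ different functions $D_k$ occur. So, outside an event of probability $\sum_kC2^{4qk}e^{-s-4qk}\leq Ce^{-s}$, we have $\Sigma_k\leq(s+4qk)/\theta_k$ for all $x$ and all $k\leq K$. In that case, for every $x\in\Sph$,
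$$
S_m(x)\leq\sum_{k=0}^K\Sigma_k+m\big(\E\psi_K(a_1)-u(x)\big)\leq C(1+s)\sqrt m+Cm2^{-\gamma K}\leq C(1+s)\sqrt m.
$$
This proves the lemma.\qed

\subsection{Proof of Lemma~\ref{lem:crude}}
The monomials of degree $N$ are orthogonal in $L^2(\sigma)$, and
\begin{equation}\label{eq:monomials}
\int_\Sph|x^\beta|^2d\sigma=\frac{d!\,\beta!}{(N+d)!}.
\end{equation}
Since $u\leq0$ on $\Sph$, the Cauchy--Schwarz inequality shows that the moduli of the coefficients of $h\in\Hh_N$ add up to at most
$$
\Big(\binom{N+d}d(d+1)^N\Big)^{1/2}\|h\|\leq(d+1)^N\|h\|.
$$
Hence some monomial satisfies $|\ell(x_{j_1}\ldots x_{j_N})|\geq(d+1)^{-N}\|\ell\|$. Put $F_i=\ell(P_i\,x_{j_{i+1}}\ldots x_{j_N})$, where $P_0=1$. Then $F_i=a_i\cdot w_i$, where the vector $w_i$ has coordinates $\ell(P_{i-1}\,x_j\,x_{j_{i+1}}\ldots x_{j_N})$, $0\leq j\leq d$. One of these coordinates is $F_{i-1}$. Let $y_i=w_i/|w_i|$, or a fixed unit vector if $w_i=0$. Then $|F_i|\geq|F_{i-1}|\,|a_i\cdot y_i|$, and we multiply these inequalities. The last assertion holds because $u$ is finite on $\Sph$.\qed

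\subsection{Proof of Lemma~\ref{lem:step}}
We use the following case of Skoda's theorem.

\begin{lemma}[Th\'eor\`eme~1 in~\cite{S}, with $\alpha=2$ and zero weight]\label{lem:skoda}
Let $\Omega\subset\C^q$ be a pseudoconvex open set. Let $h,g_1,\ldots,g_r$ be analytic on $\Omega$, where $r>q$, and write $|g|^2=\sum_j|g_j|^2$. If the right-hand side below is finite, then $h=\sum_jg_jh_j$ with analytic functions $h_j$ such that
$$
\sum_j\int_\Omega|h_j|^2|g|^{-4q}d\lambda\leq2\int_\Omega|h|^2|g|^{-4q-2}d\lambda.
$$
\end{lemma}

We first deduce a deterministic inequality. As before, $q=d+1$, so that $B=2q+1$.

\begin{lemma}\label{lem:division}
Let $g_1,\ldots,g_r\in\Hh_m$ satisfy $e^{-\Lambda}\leq|g|e^{-mu}\leq e^\Lambda$ on $\Sph$, and let $N\geq Bm$. Then every functional $\ell$ on $\Hh_N$ satisfies
$$
\|\ell\|^2\leq Ce^{(8q+2)\Lambda}\sum_j\|\ell_{g_j}\|^2.
$$
\end{lemma}

\begin{proof}
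By adding zero polynomials we may assume that $r>q$. The function $u$ is plurisubharmonic on $\C^q$, so $\Omega=\{u<0\}$ is a pseudoconvex domain. It is bounded, star-shaped and invariant under $x\mapsto e^{i\vartheta}x$. By homogeneity, the bounds on $|g|e^{-mu}$ hold on $\C^q\setminus\{0\}$. For $f\in\Hh_M$ and $s<2M+2q$, polar coordinates give
\begin{equation}\label{eq:polar}
\int_\Omega|f|^2e^{-su}d\lambda=\frac{\operatorname{area}(\Sph)}{2M+2q-s}\int_\Sph|f|^2e^{-(2M+2q)u}d\sigma.
\end{equation}
The integral on the right equals $\|f\|^2$ up to a factor between $1$ and $C$.

Let $h\in\Hh_N$. Since $2N+2q-(4q+2)m>0$, formula~\eqref{eq:polar} shows that Lemma~\ref{lem:skoda} applies. Replace each $h_j$ by its homogeneous Taylor component of degree $N-m$, that is, by the average of $e^{-i(N-m)\vartheta}h_j(e^{i\vartheta}x)$ over $\vartheta$. This preserves the identity $h=\sum_jg_jh_j$. It does not increase the integrals, because $|g|$ is invariant under these rotations. Thus $h_j\in\Hh_{N-m}$ and
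$$
\sum_j\int_\Omega|h_j|^2e^{-4qmu}d\lambda\leq2e^{(8q+2)\Lambda}\int_\Omega|h|^2e^{-(4q+2)mu}d\lambda.
$$
When~\eqref{eq:polar} is applied to the two sides, the denominators coincide. Therefore $\sum_j\|h_j\|^2\leq Ce^{(8q+2)\Lambda}\|h\|^2$. It remains to apply the Cauchy--Schwarz inequality to $\ell(h)=\sum_j\ell_{g_j}(h_j)$.
\end{proof}

We can now prove Lemma~\ref{lem:step}. Suppose that the event in its statement has probability greater than $2\pi_m(\Lambda)$, and let $\Aa$ be its intersection with $\{W_m\leq\Lambda\}$. Then $\P[\Aa]>2\P[S_m(x)<-\Lambda]$ for every $x\in\Sph$. So, conditionally on $\Aa$, the inequality $S_m(x)\geq-\Lambda$ holds with probability at least $1/2$. Consequently,
\begin{equation}\label{eq:cond}
\tfrac12e^{-2\Lambda}\leq e^{-2mu(x)}\,\E\big[|P_m(x)|^2\mid\Aa\big]\leq e^{2\Lambda},\qquad x\in\Sph.
\end{equation}
Diagonalize the conditional second moment matrix of the coefficients of $P_m$. This gives $g_1,\ldots,g_r\in\Hh_m$ such that $\E[Q(P_m)\mid\Aa]=\sum_jQ(g_j)$ for every Hermitian quadratic form $Q$ on $\Hh_m$. The choice $Q(f)=|f(x)|^2$ and~\eqref{eq:cond} show that Lemma~\ref{lem:division} applies with $\Lambda+1$ in place of $\Lambda$. The choice $Q(f)=\|\ell_f\|^2$ then yields
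$$
\E\big[\|\ell_{P_m}\|^2\mid\Aa\big]=\sum_j\|\ell_{g_j}\|^2\geq c\,e^{-(8q+2)(\Lambda+1)}\|\ell\|^2.
$$
If $C_0$ is a large enough constant, this contradicts the definition of $\Aa$.\qed

\section{Proofs of Theorems~\ref{theo:deriv} and~\ref{theo:per}}

\subsection{Method of proof}
In both theorems the relevant functional is an integral over a cycle, and we have to compute its norm. From now on constants may depend on all data except $n$.

By (C) and homogeneity, for every $\delta>0$ there is $r\in(0,1)$ such that
\begin{equation}\label{eq:cont}
|u(x')-u(x)|\leq\delta\quad\text{whenever }x\neq0\text{ and }|x'-x|\leq r|x|.
\end{equation}
In particular, $U$ is uniformly continuous. Let $h\in\Hh_n$. Apply the sub-mean value inequality to $|h|^2$ on the ball of radius $r$ around a point of $\Sph$, and note that $|h|^2e^{-2nu}$ is homogeneous of degree $0$. This gives
\begin{equation}\label{eq:point}
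|h(x)|\leq C_\delta\,e^{n(u(x)+\delta)}\|h\|,\qquad x\in\C^{d+1}.
\end{equation}
The upper bounds on the norms will follow from~\eqref{eq:point}. For the lower bounds we need polynomials of small norm with a prescribed integral. They are supplied by the next lemma.

Let $R$ be a non-constant polynomial on $\C^p$, let $\kappa\in\N$, and put
$$
Y=\{R\neq0\},\qquad\tau(w)=2+|w|+\frac1{|R(w)|},\qquad\omega=R^{-\kappa}dw_1\wedge\ldots\wedge dw_p.
$$
Call $\phi:Y\to\R$ \emph{tame} if for every $\delta>0$ there is $A>0$ such that $|\phi(w')-\phi(w)|\leq\delta$ for all $w,w'\in Y$ with $|w'-w|\leq\tau(w)^{-A}$. For such points and large $A$ we have $|R(w')/R(w)-1|\leq C\tau(w)^{\deg R+1-A}$. Hence $\log|R|$ and $\log\tau$ are tame, and for large $A$ all the balls $\{|w'-w|\leq\tau(w)^{-A}\}$ lie in $Y$.

\begin{lemma}\label{lem:period}
Let $\phi$ be tame, plurisubharmonic and bounded below on $Y$. Suppose that $\phi\geq\theta\log\tau-1/\theta$ on a set $Y_0\subset Y$, for some $\theta>0$. Let
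$$
M_0<M:=\inf\Big\{\max_\Gamma\phi:\ \Gamma\text{ is a $p$-cycle in $Y$ with }\int_\Gamma\omega\neq0\Big\}.
$$
Then there is $\eps>0$ such that for all large $n$ there is an analytic function $H$ on $Y$ for which $(H-1)\omega$ is exact and
$$
|H|\leq\tau^{-\eps n}e^{n(\phi-M_0)}\quad\text{on }Y_0.
$$
\end{lemma}

We derive the two theorems first and prove the lemma at the end.

\subsection{Proof of Theorem~\ref{theo:deriv}}
Fix $z$ and let $\ell_{n,z}(h)=\partial^\alpha h(z)/\alpha!$. We claim that
\begin{equation}\label{eq:normlimit}
\frac1n\log\|\ell_{n,z}\|\to V_t(z).
\end{equation}
Take $p=d$, $R=w_1\ldots w_d$, $\kappa=1$ and $\phi(w)=U(z+w)-\sum_jt_j\log|w_j|$. The group $H_d(Y;\mathbb Z)$ is generated by the unit torus. So a cycle $\Gamma$ is not homologous to zero exactly when $\int_\Gamma\omega\neq0$, and $M=V_t(z)$. By Cauchy's formula,
\begin{equation}\label{eq:cauchy}
\ell_{n,z}(h)\int_\Gamma\omega=\int_\Gamma h(z+w)\,w^{-\alpha}\,\omega.
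\end{equation}
Together with~\eqref{eq:point}, this gives $\limsup\frac1n\log\|\ell_{n,z}\|\leq M$.

We check the hypotheses of Lemma~\ref{lem:period}. Since $\tau^{-d}\leq|w_j|\leq\tau$ and $U$ is uniformly continuous, $\phi$ is tame. It is clearly plurisubharmonic. Put $s_j=\log|w_j|$, $s_0=0$ and $t_0=1-t_1-\ldots-t_d$. We have $U(z+w)=\max_is_i+O(1)$, so
$$
\phi(w)=\sum_{j=0}^dt_j\big(\max_is_i-s_j\big)+O(1)\geq\big(\min_jt_j\big)\max_j|s_j|-C\geq c\log\tau-C.
$$
Thus the lemma applies with $Y_0=Y$. Given $M_0<M$, define $h(z+w)=w^\alpha H(w)$. Since $\alpha-nt=o(n)$, for large $n$ we have $|w^\alpha|\leq\tau^{\eps n}\prod_j|w_j|^{nt_j}$ on $Y$. Hence
$$
|h(z+w)|\leq e^{n(U(z+w)-M_0)},\qquad w\in Y.
$$
By the theorems of Riemann and Liouville, $h$ extends to a polynomial of degree at most $n$, and $\|h\|\leq e^{-nM_0}$. Since $(H-1)\omega$ is exact, \eqref{eq:cauchy} gives $\ell_{n,z}(h)=1$. So $\|\ell_{n,z}\|\geq e^{nM_0}$, and~\eqref{eq:normlimit} follows.

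For large $n$ the plurisubharmonic functions $z\mapsto\frac1n\log\|\ell_{n,z}\|$ are locally uniformly bounded. For the upper bound use~\eqref{eq:point} and~\eqref{eq:cauchy} on the unit torus. For the lower bound take $h(z+w)=w^\alpha$, whose norm is at most $C^n(1+|z|)^n$. Hence~\eqref{eq:normlimit} also holds in $L^1_{\mathrm{loc}}$, that is, $\frac1n\nu_{\partial^\alpha}\to\frac1{2\pi}\Delta V_t$ as distributions. The function $V_t$ inherits uniform continuity from $U$, and it inherits the sub-mean value property by bounded convergence. The probabilistic assertions now follow from Theorems~\ref{theo:main} and~\ref{theo:zeros}, together with the Borel--Cantelli lemma under (H).\qed

\subsection{Proof of Theorem~\ref{theo:per}}
Let $P_n^*(y)=\prod_{j\leq n}(b_j\cdot y)$, and let $\Hh_n^*$ be the space $\Hh_n$ with the norm defined by $v$. The Hilbert tensor product $\Hh_n\otimes\Hh_n^*$ consists of the polynomials $h(x,y)$ which are homogeneous of degree $n$ in each of $x$ and $y$. On it consider the functional
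$$
I_n(h)=\int_\Sph h(x,\bar x)\,d\sigma(x).
$$
It is well known that the permanent is a pairing of two products of linear forms; see~\cite{Ba}. Indeed, it equals $P_n^*(\partial)P_n$, so~\eqref{eq:monomials} gives
\begin{equation}\label{eq:per}
\per(a_i\cdot b_j)_{i,j\leq n}=\frac{(n+d)!}{d!}\,I_n(P_n\otimes P_n^*).
\end{equation}

Take $p=2d+2$, $w=(x,y)$, $R=x\cdot y$, $\kappa=d+1$ and $\phi=u(x)+v(y)-\log|x\cdot y|$. The set $Y$ deformation retracts onto the closed manifold
$$
\Gamma_0=\{(x,\zeta\bar x):x\in\Sph,\ |\zeta|=1\}.
$$
To see this, move $y$ linearly to $(x\cdot y)\bar x/|x|^2$ and then rescale. Hence $\Gamma_0$ generates $H_p(Y;\mathbb Z)$. The maps $(x,y)\mapsto(Ox,\zeta\bar Oy)$, with $O$ unitary and $|\zeta|=1$, form a connected group which preserves $\omega$ and acts transitively on $\Gamma_0$. Let $f_0,\ldots,f_d$ be the standard basis of $\C^{d+1}$. The tangent space of $\Gamma_0$ at $(f_0,f_0)$ is spanned by
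$$
(if_0,0),\quad(0,if_0),\quad(f_j,f_j),\quad(if_j,-if_j),\qquad1\leq j\leq d,
$$
and these vectors form a complex basis of $\C^p$. So $\omega$ restricts to a non-zero multiple of the invariant volume form of $\Gamma_0$. It follows that the limit in the theorem is the number $M$ of Lemma~\ref{lem:period}, and that for every $p$-cycle $\Gamma$ in $Y$,
\begin{equation}\label{eq:cauchy2}
I_n(h)\int_\Gamma\omega=\int_\Gamma h(x,y)\,(x\cdot y)^{-n}\,\omega.
\end{equation}
Using~\eqref{eq:point} in $x$ and then in $y$, we obtain $\limsup\frac1n\log\|I_n\|\leq M$.

The function $\phi$ is plurisubharmonic on $Y$. It is bounded below because $|x\cdot y|\leq|x||y|$, and it is tame by~\eqref{eq:cont} because $|x|,|y|\geq\tau^{-2}$. On $Y_0=Y\cap(\Sph\times\Sph)$ we have $\phi\geq\log\tau-C$. Given $M_0<M$, take $H$ from Lemma~\ref{lem:period} and average it over the rotations $(x,y)\mapsto(\zeta_1x,\zeta_2y)$ with $|\zeta_1|=|\zeta_2|=1$. This preserves the bound on $Y_0$ and the identity $\int_{\Gamma_0}H\omega=\int_{\Gamma_0}\omega$. Being analytic, the averaged function is invariant under all $\zeta_1,\zeta_2\in\C\setminus\{0\}$. So $h=(x\cdot y)^nH$ is homogeneous of degree $n$ in each variable, and
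$$
|h(x,y)|\leq e^{n(u(x)+v(y)-M_0)}\quad\text{on }Y.
$$
Therefore $h$ extends to an element of $\Hh_n\otimes\Hh_n^*$ with $\|h\|\leq e^{-nM_0}$, and $I_n(h)=1$ by~\eqref{eq:cauchy2}. We have shown that $\frac1n\log\|I_n\|\to M$.

Some vector $e^*$ of an orthonormal basis of $\Hh_n^*$ has the property that $\ell=I_n(\cdot\otimes e^*)$ satisfies $\|\ell\|^2\geq\|I_n\|^2/\dim\Hh_n$. We have
$$
|\ell(P_n)|\leq\|I_n(P_n\otimes\cdot)\|\leq\|I_n\|\,e^{W_n}.
$$
Since $\dim\Hh_n$ grows polynomially, Theorem~\ref{theo:main} and Lemma~\ref{lem:fluct} show that $\frac1n\log\|I_n(P_n\otimes\cdot)\|\to M$ in probability. Now apply Theorem~\ref{theo:main} to $P_n^*$, conditionally on $P_n$, and use~\eqref{eq:per}.\qed

\subsection{Proof of Lemma~\ref{lem:period}}
The argument is modelled on the usual $\bar\partial$-proof of polynomial approximation theorems. It uses two classical facts about a pseudoconvex open set $\Omega\subset\C^p$.
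\begin{enumerate}
\item An analytic $p$-form on $\Omega$ whose integral over every $p$-cycle vanishes is the differential of an analytic $(p-1)$-form; see~\cite[\S2.7 and \S4.2]{H}.
\item If $\Psi$ is plurisubharmonic and $g$ is a $\bar\partial$-closed $(0,1)$-form on $\Omega$, then there is $f$ with $\bar\partial f=g$ and $\int|f|^2e^{-\Psi}(1+|w|^2)^{-2}d\lambda\leq\int|g|^2e^{-\Psi}d\lambda$, provided the last integral is finite; see~\cite[Theorem~4.4.2]{H}.
\end{enumerate}

Choose $M_0<M_1<M_2<M_3<M$, and then $\delta\in(0,1)$ so small that
\begin{equation}\label{eq:delta}
(1-\delta)M_1-\delta/\theta>M_0.
\end{equation}
Put $\eps=\delta\theta/3$, $N=(1-\delta)n$ and $\Phi=\phi+\eps\log\tau$. The function $\Phi$ is a tame plurisubharmonic exhaustion of $Y$. So $Y$ and $\Omega=\{\Phi<M_3\}$ are pseudoconvex, and $K=\{\Phi\leq M_2\}$ is a compact subset of $\Omega$. These two subsets of $Y$ may be empty, which does no harm. Since $\phi<M$ on every cycle in $\Omega$, all integrals of $\omega$ over such cycles vanish. By~(1) there are analytic functions $\eta_j$ on $\Omega$ with
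$$
R^{-\kappa}=\partial_1\eta_1+\ldots+\partial_p\eta_p.
$$
Let $\chi$ be a smooth function with compact support in $\Omega$ which equals $1$ near $K$. Neither $\chi$ nor $\eta_j$ depends on $n$, and $\Phi>M_2$ on the support of $\bar\partial\chi$. By~(2), applied on $Y$ with $\Psi=2N\Phi$, there are functions $f_j$ with $\bar\partial f_j=\eta_j\bar\partial\chi$ and
\begin{equation}\label{eq:L2}
\int_Y|f_j|^2e^{-2N\Phi}(1+|w|^2)^{-2}d\lambda\leq Ce^{-2NM_2}.
\end{equation}
The functions $F_j=\chi\eta_j-f_j$ are analytic on $Y$. Define
$$
H=1-R^\kappa(\partial_1F_1+\ldots+\partial_pF_p).
$$
Then $(H-1)\omega$ is exact, and it remains to estimate $H$.

Choose $A$ so large that for every $w\in Y$ the ball $\mathbb B_w$ of radius $\tau(w)^{-A}$ around $w$ lies in $Y$, and $|\Phi-\Phi(w)|\leq M_2-M_1$ on $\mathbb B_w$. By~\eqref{eq:L2},
\begin{equation}\label{eq:ball}
\int_{\mathbb B_w}|f_j|^2d\lambda\leq C\tau(w)^4e^{2N(\Phi(w)-M_1)}.
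\end{equation}
If $\Phi(w)\leq M_1$, then $\mathbb B_w\subset K$. On this ball the $f_j$ are analytic and $H=R^\kappa\sum_j\partial_jf_j$. If $\Phi(w)>M_1$, then $e^{N(\Phi(w)-M_1)}\geq1$. In this case~\eqref{eq:ball} holds for $F_j$ as well, because $\chi\eta_j$ is bounded. A function $g$ which is analytic on $\mathbb B_w$ obeys Cauchy's estimate
$$
|\partial_jg(w)|^2\leq C\tau(w)^{A(2p+2)}\int_{\mathbb B_w}|g|^2d\lambda.
$$
Applying it to $f_j$ in the first case and to $F_j$ in the second, we obtain
$$
|H|\leq C\tau^Ce^{N(\Phi-M_1)}\quad\text{on }Y.
$$
On $Y_0$ we have $\delta\phi\geq3\eps\log\tau-\delta/\theta$, and hence $N\Phi\leq n\phi-2\eps n\log\tau+\delta n/\theta$. By~\eqref{eq:delta}, it follows that $|H|\leq C\tau^{C-2\eps n}e^{n(\phi-M_0)}$ on $Y_0$. Since $\tau\geq2$, this is at most $\tau^{-\eps n}e^{n(\phi-M_0)}$ for large $n$.\qed

\end{document}
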